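\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\fa}{\mathfrak a}
\newcommand{\ba}{{\bar\alpha}}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}[1]{\langle #1\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Parabolic systems with many interfaces]{Higher order parabolic systems with arbitrarily many interfaces: sharp Schauder estimates under Young's condition}
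\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study divergence form parabolic systems of order $2m$ whose coefficients jump across an ordered family of moving interfaces. We prove piecewise Schauder estimates of every noninteger order, with no loss of exponent. The constants depend neither on the distances between the interfaces nor on their number, provided that, across the layers, the coefficients have bounded $p$-variation, the interfaces have bounded $q$-variation, and $(p,q)$ satisfies Young's condition. Both this condition and the regularity required of the interfaces are necessary. Under the same condition we bound the $m$-th derivatives when the coefficients have piecewise Dini mean oscillation.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with the interior regularity of weak solutions $u=(u^1,\dots,u^n)^\top$ to the system of order $2m$
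\begin{equation}\label{sys}
u_t+(-1)^m\sum_{|\alpha|,|\beta|\le m}D^\alpha(A^{\alpha\beta}D^\beta u)=\sum_{|\alpha|\le m}D^\alpha f_\alpha
\end{equation}
in a cylinder of $\R^{d+1}$, $d\ge2$. The coefficients are bounded complex $n\times n$ matrices. We call them elliptic if, for a fixed $\nu>0$,
\begin{equation}\label{ell}
\sum_{|\alpha|=|\beta|=m}\Re(A^{\alpha\beta}\xi_\beta,\xi_\alpha)\ge\nu|\xi|^2\quad\text{for all }\xi_\alpha\in\mathbb C^n.
\end{equation}
Write $x=(x',x_d)$, $z=(t,x)$ and $z'=(t,x')$. The coefficients and data may jump across $M$ interfaces $x_d=h_j(z')$, where $h_1\le\dots\le h_M$. These bound the layers
$$
\Omega_j=\{z:h_j(z')<x_d<h_{j+1}(z')\},\qquad 0\le j\le M,
$$
with $h_0=-\infty$ and $h_{M+1}=\infty$. This is the local form of a composite medium with closely spaced inclusions.

The closest earlier work is that of Dong, Li and Xu \cite{DLX}. Their Theorem 1.1 shows that $D^mu$ is locally bounded if the interfaces are $C^{1,\mathrm{Dini}}$ in $x$ and $C^{\gamma_0}$ in $t$, $\gamma_0>\frac1{2m}$, the coefficients and data are bounded, and those with $|\alpha|=m$ have piecewise Dini mean oscillation (DMO). For piecewise $C^\delta$ coefficients and data and interfaces which are $C^{1,\mu}$ in $x$, their Theorem 1.2 gives piecewise H\"older continuity of $D^mu$ with the exponent
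\begin{equation}\label{old}
\min\Big\{\delta,\ \frac{\mu}{1+\mu},\ 2m\gamma_0-1\Big\}.
\end{equation}
The constants in both theorems are independent of the distances between the interfaces, but they depend on $M$.

For $m=1$, distance-independent estimates go back to Li and Vogelius \cite{LV} and Li and Nirenberg \cite{LN}. The exponent $\mu/(1+\mu)$ was reached by Dong and Xu \cite{DX1,DX2}. Higher derivatives were estimated by Dong and Xu \cite{DX3} for stationary interfaces, with H\"older exponent at most $1/2$, and by Kim \cite{Kim} for elliptic systems, with exponent at most $1/4$. All these bounds depend on $M$. When the interfaces are parallel hyperplanes, on the other hand, their number plays no role \cite{CKV,LN,D,DK}.

Our aim is to determine when a Schauder estimate for curved and moving interfaces is uniform in $M$. The answer is the condition under which Young \cite{Y} constructed Stieltjes integrals. The resulting estimate holds at all orders and has no loss of exponent. To our knowledge, the uniformity in $M$ is new even for second order scalar elliptic equations.

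The loss in \eqref{old} comes from replacing nearby interfaces by parallel planes. We instead keep the Taylor polynomial of each interface, and extend the Taylor polynomial of $u$ to all layers by solving the transmission conditions formally. After the system is integrated $m$ times in $x_d$, these conditions become Stieltjes sums of the jumps against the slopes, which Young's inequality controls. The remainder is estimated by a blow-up argument in the manner of Simon \cite{S}, and the limit is identified by the usual lamination formula \cite{T}. The use of tangential derivatives and the conormal flux as unknowns follows \cite{CKV,DK,DLX}. For one interface and $m=1$, piecewise polynomial approximation was used by Zhuge \cite{Z}. In the DMO case we combine a duality argument with dyadic approximation as in \cite{W}.

We now fix notation. Let $|z|=\max\{|t|^{1/(2m)},|x_1|,\dots,|x_d|\}$ and
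$$
Q_r(z_0)=\{z:|z-z_0|<r,\ t\le t_0\},\qquad Q_r=Q_r(0).
$$
A prime denotes projection to the variables $z'$. As in \cite{DLX}, $\cH^m_2$ consists of the functions $u$ such that $D^\beta u\in L_2$ for $|\beta|\le m$ and $u_t$ is a sum of spatial derivatives of order at most $m$ of $L_2$ functions. The derivative $\partial^\gamma=\partial_t^{i}D^\beta$ has weight $\wt\gamma=2mi+|\beta|$. Degrees of polynomials and orders of vanishing are weighted in the same way.

For noninteger $\sigma>0$, let $T^\sigma_wg$ be the Taylor polynomial of $g$ at $w$ of degree less than $\sigma$, and put
$$
\|g\|_{C^\sigma(G)}=\sum_{\wt\gamma<\sigma}\Big(\sup_G|\partial^\gamma g|+\sup_{z\ne w\in G}\frac{|\partial^\gamma(g-T_w^\sigma g)(z)|}{|z-w|^{\sigma-\wt\gamma}}\Big).
$$
Here $G$ need not be connected, and it is the whole space if omitted. For $\sigma<0$ we set $C^\sigma=L_\infty$ and $T^\sigma_w=0$.

For a finite sequence $X=(X_j)$ in a normed space $B$ and $1\le p\le\infty$, define
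$$
[X]_p=\sup_{j_0<j_1<\cdots}\big\|(\|X_{j_{i+1}}-X_{j_i}\|_B)_i\big\|_{\ell_p},\qquad \|X\|_{V_p(B)}=\max_j\|X_j\|_B+[X]_p .
$$

\begin{definition}
We call $(p,q)\in[1,\infty]^2$ a \emph{Young pair} if $\frac1p+\frac1q>1$ or $\min\{p,q\}=1$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm1}
Let $(p,q)$ be a Young pair, let $s>0$ be noninteger, and put $s_\alpha=s-m+|\alpha|$. Suppose that $A^{\alpha\beta}=A_j^{\alpha\beta}$ and $f_\alpha=f_{\alpha,j}$ in $\Omega_j$, where each $A_j$ is elliptic in $\R^{d+1}$ and
$$
\|(h_j)\|_{V_q(C^{1+s})}+\sum_{\alpha,\beta}\|(A_j^{\alpha\beta})\|_{V_p(C^{s_\alpha})}\le K,\qquad
\cF:=\sum_\alpha\|(f_{\alpha,j})\|_{V_p(C^{s_\alpha})}<\infty .
$$
Then every weak solution $u\in\cH_2^m(Q_1)$ of \eqref{sys} satisfies
\begin{equation}\label{main}
\max_{0\le j\le M}\|u\|_{C^{m+s}(\Omega_j\cap Q_{1/2})}\le N\big(\|u\|_{L_2(Q_1)}+\cF\big),
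\end{equation}
where $N=N(d,n,m,s,p,q,\nu,K)$.
\end{theorem}

The interfaces may touch, and the regularity asked of them does not grow with $m$. If $s_\alpha<0$, one may take $A_j^{\alpha\beta}$ and $f_{\alpha,j}$ independent of $j$, so these need only be bounded.

For the second result, let $\omega$ be nondecreasing with $\int_0^1\omega(r)\,dr/r<\infty$, and let $\gamma_0\in(\frac1{2m},1)$. Let $C^{1,\omega}$ be the space of functions $g(t,x')$ with finite norm
$$
\sup(|g|+|Dg|)+\sup_{|x'-y'|\le1}\frac{|Dg(t,x')-Dg(t,y')|}{\omega(|x'-y'|)}+\sup\frac{|g(t,x')-g(\tau,x')|}{|t-\tau|^{\gamma_0}} .
$$

\begin{theorem}\label{thm2}
Let $(p,q)$ be a Young pair, $h_1<\dots<h_M$, and $\|(h_j)\|_{V_q(C^{1,\omega})}\le K$. Let $A$ be elliptic, $|A^{\alpha\beta}|\le K$ and $|f_\alpha|\le\cF$. Suppose that for every $Q=Q_r(z_0)\subset Q_1$ there are constants $\hat A_j^{\alpha\beta}$ and $\hat f_{\alpha,j}$, $|\alpha|=m$, $|\beta|\le m$, such that each $\hat A_j$ is elliptic, $\|(\hat A_j)\|_{V_p}\le K$, $\|(\hat f_j)\|_{V_p}\le\cF$, and
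$$
\sum_j\int_{Q\cap\Omega_j}|A^{\alpha\beta}-\hat A_j^{\alpha\beta}|\le\omega(r)|Q|,\qquad
\sum_j\int_{Q\cap\Omega_j}|f_\alpha-\hat f_{\alpha,j}|\le\cF\omega(r)|Q| .
$$
Then every weak solution $u\in\cH^m_2(Q_1)$ of \eqref{sys} satisfies
$$
\|D^mu\|_{L_\infty(Q_{1/2})}\le N\big(\|u\|_{L_2(Q_1)}+\cF\big),\qquad N=N(d,n,m,p,q,\nu,K,\omega,\gamma_0).
$$
\end{theorem}

The hypotheses of Theorem \ref{thm1} are sharp in the following sense.

\begin{theorem}\label{thm3}
Let $m\ge1$ and let $s>0$ be noninteger.

\textup{(i)} If $(p,q)$ is not a Young pair, then for some $\nu$ and $K$ the estimate \eqref{main} holds with no constant independent of $M$. It fails already for smooth, disjoint, stationary interfaces, either with $n=1$ and constant coefficients, or with $n=2$ and $f=0$.

\textup{(ii)} Let $M=n=1$, let $h_1\in C^{1+\sigma}$ for some $\sigma>0$, and let $u\in\cH^m_2(Q_1)$ solve
$$
u_t+(-1)^m\sum_{|\alpha|=m}D^{2\alpha}u=D_d^m\one_{\Omega_1}.
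$$
If $u\in C^{m+s}(\Omega_j\cap Q_{1/2})$ for $j=0,1$, then $h_1$ is of class $C^{1+s}$ near $z_0'$ for every point $z_0$ of the interface in the interior of $Q_{1/2}$.
\end{theorem}

\begin{remark}
(a) For fixed $M$ the variation conditions are automatic. Piecewise $C^\delta$ coefficients, $\delta<1$, extend from each layer to elliptic $C^\delta$ coefficients. An interface which is $C^{1,\mu}$ in $x$ and $C^{\gamma_0}$ in $t$ belongs to $C^{1+s}$ for $s\le\min\{\mu,2m\gamma_0-1\}$, $s<1$. Thus Theorem \ref{thm1} improves the piecewise exponent \eqref{old} to $\min\{\delta,\mu,2m\gamma_0-1\}$.

(b) The pair $(1,\infty)$ allows any ordered family of interfaces bounded in $C^{1+s}$, if the jumps are summable. The pair $(\infty,1)$ allows arbitrary bounded jumps, if $\sum_j\|h_{j+1}-h_j\|_{C^{1+s}}$ is bounded. For the latter pair, the assumption on $A$ and $f$ in Theorem \ref{thm2} is just the piecewise DMO condition of \cite{DLX}.

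(c) The results apply to elliptic systems by taking everything independent of $t$. Integer $s$ must be excluded even without interfaces. In the DMO case we prove only the $L_\infty$ bound, and we do not claim that Young's condition is necessary there.
\end{remark}

\section{Auxiliary estimates}

In Sections 2--4, $(p,q)$ is a Young pair and $N$ is a constant with the dependence stated in the theorems. We write $\ba=me_d$, $k=\lfloor s\rfloor$ and $\Delta_jX=X_j-X_{j-1}$. The spaces $V_p$ are algebras under termwise multiplication, and Lipschitz maps act on them. With the fluxes
$$
\Phi_\alpha=\sum_{|\beta|\le m}A^{\alpha\beta}D^\beta u-(-1)^mf_\alpha,
$$
the system reads $(-1)^mu_t+\sum_\alpha D^\alpha\Phi_\alpha=0$.

\begin{lemma}\label{young}
For scalar sequences $X$ and $Y$, the partial sums $S_j=\sum_{i\le j}Y_i\Delta_iX$ satisfy $\|S\|_{V_p}\le N[X]_p\|Y\|_{V_q}$.
\end{lemma}

\begin{proof}
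On any interval of indices we have $|\sum Y_i\Delta_iX|\le N[X]_p\|Y\|_{V_q}$, with $[X]_p$ computed on that interval. This is Young's inequality \cite{Y} if $\frac1p+\frac1q>1$. It is obvious if $p=1$, and follows by summation by parts if $q=1$. Apply it to each interval of a partition, and use the superadditivity of $[X]_p^p$ when $p<\infty$.
\end{proof}

Fix $Q=Q_r(z_0)$ and an interval $J$ of integers. A \emph{layered polynomial} is a sequence $F=(F_j)_{j\in J}$ of polynomials in $z$. Derivatives and products are taken termwise, and a single polynomial is regarded as a constant sequence. All degrees below are bounded in terms of $m$ and $s$. Put $\|F\|_Q=\|F\|_{V_p(L_\infty(Q))}$, so that
\begin{equation}\label{markov}
\|\partial^\gamma F\|_Q\le Nr^{-\wt\gamma}\|F\|_Q .
\end{equation}

Let $\eta=(\eta_j)$, $j\in J\setminus\{\min J\}$, be functions of $z'$, not necessarily ordered, and put $|\eta|_Q=\|\eta\|_{V_q(L_\infty(Q'))}$. We only use sequences with $|\eta-x_{0,d}|_Q\le Nr$. Define the function
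$$
F^\eta=F_{\min J}+\sum_j\Delta_jF\,\one_{\{x_d>\eta_j(z')\}} .
$$
If $\eta$ is ordered, then $F^\eta=F_j$ between $\eta_j$ and $\eta_{j+1}$, so $|F^\eta|\le\|F\|_Q$ in $Q$.

When the $\eta_j$ are polynomials, choose a base index $j_0\in J$ and define the layered polynomial $IF=I_\eta F$ by
$$
(IF)_{j_0}=\int_{x_{0,d}}^{x_d}F_{j_0}(z',y)\,dy,\qquad \Delta_j(IF)=\int_{\eta_j(z')}^{x_d}\Delta_jF(z',y)\,dy .
$$
Set $S_i=D_iI$ for $i<d$. Since $\Delta_j(IF)$ vanishes on $x_d=\eta_j$, the function $(IF)^\eta$ is continuous and may be differentiated once termwise. Hence
\begin{equation}\label{comm}
D_d(IF)^\eta=F^\eta,\qquad D_d(S_iF)^\eta=D_iF^\eta
\end{equation}
in distributions. The same identities hold termwise.

\begin{lemma}\label{basic}
For two sequences $\eta,\tilde\eta$ as above and $\varphi\in C_0^\infty(Q)$,
\begin{equation}\label{weak}
\frac1{|Q|}\Big|\int(F^\eta-F^{\tilde\eta})\varphi\Big|\le Nr^{-1}|\eta-\tilde\eta|_Q\|F\|_Q\,\sup(|\varphi|+r|D_d\varphi|).
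\end{equation}
If $\eta$ and $\tilde\eta$ consist of polynomials, then
\begin{equation}\label{Ibound}
\|I_\eta F\|_Q\le Nr\|F\|_Q,\qquad \|(I_\eta-I_{\tilde\eta})F\|_Q\le N|\eta-\tilde\eta|_Q\|F\|_Q .
\end{equation}
\end{lemma}

\begin{proof}
Take $r=1$ and $z_0=0$. Expanding in monomials, we may assume $F_j=X_jz^\gamma$ with scalar $X_j$. For fixed $z'$, the $x_d$-integral in \eqref{weak} is $\sum_jY_j\Delta_jX$, where
$$
Y_j=(\tilde\eta_j-\eta_j)\int_0^1(z^\gamma\varphi)\big(z',\eta_j+\theta(\tilde\eta_j-\eta_j)\big)\,d\theta .
$$
Here $\|Y\|_{V_q}\le N|\eta-\tilde\eta|_Q\sup(|\varphi|+|D_d\varphi|)$, so Lemma \ref{young} gives \eqref{weak}. Next, $(IF)_j-\int_0^{x_d}F_j\,dy$ is, up to sign, the sum of $\Delta_iX\int_0^{\eta_i}z^\gamma\,dx_d$ over $i$ between $j_0$ and $j$. Apply Lemma \ref{young} to each coefficient of this polynomial. Since $|\eta^l|_Q\le N$ and $|\eta^l-\tilde\eta^l|_Q\le N|\eta-\tilde\eta|_Q$ for the powers that occur, \eqref{Ibound} follows.
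\end{proof}

We next measure how far a layered polynomial $W$ is from being a solution. Let $\fa=(\eta,\hat A,\hat f)$ be polynomial data, and let $\hat\Phi_\alpha(W)=\sum_\beta\hat A^{\alpha\beta}D^\beta W-(-1)^m\hat f_\alpha$. With $\alpha=(\alpha',\alpha_d)$ and $S^{\alpha'}=S_1^{\alpha_1}\cdots S_{d-1}^{\alpha_{d-1}}$, set
$$
R_1W=W-I^mD_d^mW,\qquad R_2W=(-1)^mI^m\partial_tW+\sum_{|\alpha|\le m}S^{\alpha'}I^{m-|\alpha|}\hat\Phi_\alpha(W).
$$
By \eqref{comm},
\begin{equation}\label{R2}
D_d^m(R_2W)^\eta=(-1)^m(\partial_tW)^\eta+\sum_\alpha D^\alpha\hat\Phi_\alpha(W)^\eta,
\end{equation}
and the same holds termwise. Let $\mathbb T_l$ be the space of constant sequences of degree less than $l$ in $x_d$, and let $\mathbb T=\mathbb T_m$. The \emph{residual} of $W$ is
$$
\Res_Q(W;\fa)=r^{-m}\dist(R_1W,\mathbb T)+\dist(R_2W,\mathbb T),
$$
where distances are taken in $\|\cdot\|_Q$.

Changing $j_0$ or the lower limit $x_{0,d}$ changes $IF$ and $S_iF$ by elements of $\mathbb T_1$. Moreover, $I$ and $S_i$ map $\mathbb T_l$ into $\mathbb T_{l+1}$. Each integral operator in $R_1$ and $R_2$ is a product of at most $m$ such factors. So the residual does not depend on these choices. In particular, it increases at most by a bounded factor when we pass to a subinterval of $J$ and a subcylinder of comparable size.

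We call $\bar\fa=(c,\bar A,0)$ \emph{flat data} if the $c_j$ are nondecreasing constants, the $\bar A_j$ are constant and elliptic, $\|\bar A\|_{V_p}\le K$, and $\bar A^{\alpha\beta}=0$ unless $|\alpha|=|\beta|=m$. In this case we choose $j_0$ so that $c_{j_0}\le x_{0,d}\le c_{j_0+1}$. Now $I$ commutes with derivatives in $z'$, and
$$
\cL g:=R_2(I^mg)=(-1)^m\partial_tI^{2m}g+\sum_{|\alpha|=|\beta|=m}D_{x'}^{\alpha'+\beta'}I^{|\alpha'|}\big(\bar A^{\alpha\beta}I^{|\beta'|}g\big).
$$
The term with $\alpha=\beta=\ba$ is $\bar A^{\ba\ba}g$, and $(\bar A^{\ba\ba})^{-1}$ is bounded in $V_p$ by \eqref{ell}. Every other term lowers the degree in $z'$ and does not raise the total degree. A finite Neumann series therefore inverts $\cL$ on layered polynomials of degree at most $l$, with
\begin{equation}\label{inv}
\|\cL^{-1}g\|_Q\le N_l\|g\|_Q .
\end{equation}
Both $\cL$ and $\cL^{-1}$ preserve the condition $g_{j_0}=0$.

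\begin{lemma}\label{flat}
Let $\bar\fa$ be flat, and let $h$ be ordered with $|h-c|_Q\le\varepsilon r$, where $\varepsilon$ is sufficiently small. Put $\varrho=\Res_Q(W;\bar\fa)$ and
$$
\cV=\Big((r^{|\beta|-m}D^\beta W)_{|\beta|\le m,\,\beta\ne\ba},\ \sum_{|\beta|=m}\bar A^{\ba\beta}D^\beta W\Big).
$$
Then, for $z,w\in Q$,
\begin{align}
\|W\|_Q&\le N\big(r^m\varrho+\|W_{j_0}\|_{L_\infty(Q)}\big),\label{f1}\\
|\cV^h(z)-\cV^h(w)|&\le N\varrho+N\big(\varepsilon+r^{-1}|z-w|\big)r^{-m}\|W\|_Q,\label{f2}\\
\|W\|_Q&\le Nr^m\varrho+N\sum_{|\beta|\le m}\frac{r^{|\beta|}}{|Q|}\int_Q|(D^\beta W)^h| .\label{f3}
\end{align}
\end{lemma}

\begin{proof}
Take $r=1$ and $z_0=0$. Write $R_iW=\Theta_i+\Xi_i$ with $\Theta_i\in\mathbb T$ and $\|\Xi_i\|_Q\le\varrho$. For $g=D_d^mW$ we have
$$
W=I^mg+\Theta_1+\Xi_1,\qquad \cL g=\Theta_2+\Xi_2-R_2(\Theta_1+\Xi_1).
$$
By \eqref{inv},
\begin{equation}\label{theta}
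\|W\|_Q\le N\big(\varrho+\|\Theta_1\|_Q+\|\Theta_2\|_Q\big).
\end{equation}
Since $(R_iW)_{j_0}$ depends only on $W_{j_0}$, this gives \eqref{f1}.

Each component of $\cV$ has the form $P+IF+\Xi$, where $P$ is a constant sequence, $\|P\|_Q+\|F\|_Q\le N\|W\|_Q$ and $\|\Xi\|_Q\le N\varrho$. For $D^\beta W$ this follows from the formula for $W$, because $\beta_d<m$. For the last component it follows from $R_2W=\Theta_2+\Xi_2$, because every other term of $R_2W$ lies in the range of $I$. The function $(P+IF)^c$ has Lipschitz constant at most $N\|W\|_Q$ in $Q$. Moreover,
$$
(IF)^h-(IF)^c=\sum_j\big(\one_{\{x_d>h_j\}}-\one_{\{x_d>c_j\}}\big)\int_{c_j}^{x_d}\Delta_jF(z',y)\,dy .
$$
As $h$ and $c$ are ordered, the contributing indices form an interval, on which the bracket is constant and $|x_d-c_j|\le\varepsilon$. For fixed $y$ the sum telescopes. Hence this difference is at most $N\varepsilon\|F\|_Q$. We obtain \eqref{f2} and
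\begin{equation}\label{hc}
|\cV^h-\cV^c|\le N(\varrho+\varepsilon\|W\|_Q)\quad\text{in }Q.
\end{equation}

By the choice of $j_0$, $(IF)^c=\int_0^{x_d}F^c\,dy$. So $(R_iW)^c$ is obtained from the functions $(D^\beta W)^c$, $|\beta|\le m$, by integrating in $x_d$, multiplying by bounded functions of $x_d$, and differentiating in $z'$. These operations are bounded in $L_1(Q)$ on functions which are polynomials of bounded degree in $z'$. Also, $D_d^mW$ is recovered termwise from $\cV$ by inverting $\bar A^{\ba\ba}$. Thus \eqref{theta} gives $\|W\|_Q\le N(\varrho+\|\cV^c\|_{L_1(Q)})$. Now \eqref{f3} follows from \eqref{hc} for small $\varepsilon$.
\end{proof}

Finally, we consider bounded, measurable, elliptic coefficients depending only on $x_d$. By \cite[Lemmas 3.2 and 3.5]{DK}, scaling and mollification in $z'$, weak solutions of
\begin{equation}\label{lam}
v_t+(-1)^m\sum_{|\alpha|=|\beta|=m}D^\alpha\big(A^{\alpha\beta}(x_d)D^\beta v\big)=0
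\end{equation}
in $Q_{2\rho}$ satisfy
\begin{equation}\label{cacc}
\rho^{2m}\|v_t\|_{L_2(Q_\rho)}+\sum_{|\beta|\le m}\rho^{|\beta|}\|D^\beta v\|_{L_2(Q_\rho)}\le N\|v\|_{L_2(Q_{2\rho})}.
\end{equation}

\begin{lemma}\label{liou}
Let $v$ solve \eqref{lam} for $t<0$. If $|v|\le C\rho^\sigma$ in $Q_\rho$ for all $\rho>0$, where $\sigma$ is not an integer, then $v=0$.
\end{lemma}

\begin{proof}
By \eqref{cacc}, every derivative $\partial^\gamma v$ in $z'$ is a solution whose root mean square over $Q_\rho$ is $O(\rho^{\sigma-\wt\gamma})$ for all $\rho>0$. It vanishes if $\wt\gamma>\sigma$. Suppose that $v\ne0$, and let $w=\partial^\gamma v\ne0$ have maximal weight. Then $w=w(x_d)$, and the equation shows that $A^{\ba\ba}D_d^mw$ is a polynomial. Its root mean square over $Q_\rho$ is $O(\rho^{\sigma-\wt\gamma-m})$ both as $\rho\to0$ and as $\rho\to\infty$. The exponent is not an integer, so this polynomial is zero. Then $w$ is a polynomial, and it vanishes for the same reason. This is a contradiction.
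\end{proof}

\section{Proof of Theorem \ref{thm1}}

In the Appendix we reduce the theorem to the following situation. Here $\varepsilon>0$ is as small as we please, and $\nu$ and $K$ have been changed to constants independent of $\varepsilon$.

\smallskip
\noindent$(\mathrm H_\varepsilon)$ The functions $h_j$, $A_j$, $f_{\alpha,j}$ are smooth, $h_1<\dots<h_M$, and $|h_j(0)|\le K$. The solution $u$ is smooth in each $\Omega_j\cap Q_2$ up to the interfaces. For some $\bar A$ as in the definition of flat data,
$$
\|h-h(0)\|_{V_q(C^{1+s}(Q_2'))}+\sum_{\alpha,\beta}\|A^{\alpha\beta}-\bar A^{\alpha\beta}\|_{V_p(C^{s_\alpha}(Q_2))}\le\varepsilon .
$$

\smallskip
\noindent With $\cF$ computed on $Q_2$, we shall prove that for small $\varepsilon$
\begin{equation}\label{goal}
\max_j\|u\|_{C^{m+s}(\Omega_j\cap Q_{1/4})}\le N\cE,\qquad \cE:=\cF+\sum_{|\beta|\le m}\|D^\beta u\|_{L_1(Q_1)}.
\end{equation}

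Vertices of cylinders are always taken off the interfaces. Let $Q=Q_r(z_0)$ with $z_0\in Q_1$ and $r\le1$. Put $c_j=h_j(z_0')$ and $\bar\fa=(c,\bar A,0)$, so that $|h-c|_Q\le N\varepsilon r$. Let $J(Q)$ consist of the layer containing $z_0$ and the layers adjacent to the interfaces with $|c_j-x_{0,d}|\le2r$. For small $\varepsilon$, no other interface meets $Q$. Since $c$ is monotone, $|c-x_{0,d}|_Q\le Nr$ on $J(Q)$.

Norms and residuals on $Q$ refer to the index set $J(Q)$. We write $\|W\|_1$ for the norm on $Q_1(z_0)$ computed with all the layers on which $W$ is defined. The results of Section 2 apply to this norm too, because $|c_j|\le N$.

For $w\in Q_2$, define the data frozen at $w$ by
$$
\fa_w=(\eta,\hat A,\hat f)=\big(T^{1+s}_{w'}h,\ T_w^{s_\alpha}A^{\alpha\beta},\ T_w^{s_\alpha}f_\alpha\big).
$$
If $|w-z_0|\le2r$, then
\begin{equation}\label{taylor}
|\eta-h|_Q\le N\varepsilon r^{1+s},\quad \|\hat A^{\alpha\beta}-A^{\alpha\beta}\|_Q\le N\varepsilon r^{s_\alpha},\quad \|\hat f_\alpha-f_\alpha\|_Q\le N\cF r^{s_\alpha}.
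\end{equation}
The derivatives of a layered polynomial $W$ have norm at most $N\|W\|_1$ on $Q$. Changing one factor at a time in $R_1$ and $R_2$, and using \eqref{markov}, \eqref{Ibound} and \eqref{taylor}, we get
\begin{equation}\label{move}
|\Res_Q(W;\fa_w)-\Res_Q(W;\fa_{z_0})|\le Nr^s(\|W\|_1+\cF).
\end{equation}
In the same way, replacing $\fa_{z_0}$ by $\bar\fa$ changes $r^{-m}R_1X$ and the linear part of $R_2X$ by at most $N\varepsilon r^{-m}\|X\|_Q$. Therefore
\begin{equation}\label{toflat}
\Res_Q(W-\tilde W;\bar\fa)\le\Res_Q(W;\fa_{z_0})+\Res_Q(\tilde W;\fa_{z_0})+N\varepsilon r^{-m}\|W-\tilde W\|_Q .
\end{equation}

We first extend the Taylor polynomial of $u$ to all layers. Set
$$
L(z)=\cF+\sum_{\wt\gamma<m+s}|\partial^\gamma u(z)| .
$$

\begin{lemma}\label{model}
Let $z_0\in Q_1\cap\Omega_{j_0}$ and $T=T^{m+s}_{z_0}u$. Form $I$ with the data $\fa_{z_0}$ and the base index $j_0$. There is a layered polynomial $g=(g_j)_{j=0}^M$ with $g_{j_0}=0$ and $\|g\|_1\le NL(z_0)$ such that $W^{z_0}:=T+I^mg$ satisfies
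$$
\Res_{Q_r(z_0)}(W^{z_0};\fa_{z_0})\le NL(z_0)r^s,\qquad 0<r\le1 .
$$
\end{lemma}

\begin{proof}
For any $g$ we have $R_1(T+I^mg)=R_1T\in\mathbb T$. Write $R_2(T+I^mg)=R_2T+\cL'g$. Let $\pi$ be truncation at degree $k$ about $z_0$. On the space of $g$ of degree at most $k$ with $g_{j_0}=0$, the operator $\pi\cL'$ differs from the flat operator $\cL$ by $N\varepsilon$ in norm. By \eqref{inv} it is invertible on this space. So we can solve
$$
\pi\cL'g=\pi(R_2T)_{j_0}-\pi R_2T,\qquad \|g\|_1\le NL(z_0).
$$
Then $\pi R_2W^{z_0}$ is the constant sequence $\pi(R_2T)_{j_0}$. If $k<m$, it obviously lies in $\mathbb T$. If $k\ge m$, the termwise form of \eqref{R2} shows that $D_d^m\pi(R_2T)_{j_0}$ is the Taylor polynomial of degree $k-m$ of $(-1)^mu_t+\sum D^\alpha\Phi_\alpha=0$ at $z_0$. So it again lies in $\mathbb T$.

Finally, $(1-\pi)R_2W^{z_0}$ has norm $\|\cdot\|_1$ at most $NL(z_0)$ and vanishes to order $k+1$ at $z_0$. Its norm on $Q_r(z_0)$ is thus at most $NL(z_0)r^{k+1}$.
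\end{proof}

For $Q_r(z_0)\subset Q_1$ define
$$
E(z_0,r)=\sum_{|\beta|\le m}r^{|\beta|-m-s}\big\|D^\beta u-(D^\beta W^{z_0})^h\big\|_{L_\infty(Q_r(z_0))}.
$$
Under $(\mathrm H_\varepsilon)$ this quantity is bounded, with a bound that may depend on $u$ and on the configuration; see Lemma \ref{finite}.

\begin{lemma}\label{two}
\textup{(i)} Let $Q_{2r}(z_0)\subset Q_1$, $z_1\in Q_r(z_0)$, $Q=Q_r(z_1)$ and $X=W^{z_1}-W^{z_0}$. With $L=L(z_0)+L(z_1)$ and $E=E(z_0,2r)+E(z_1,r)$, we have
$$
\|X\|_Q\le Nr^{m+s}(L+E),\qquad \Res_Q(X;\bar\fa)\le Nr^s(L+\varepsilon E).
$$
\textup{(ii)} Let $\kappa_0=k+d+3m$. If $Q_r(z_0)\subset Q_1$ and $r\le1/N$, then
$$
L(z_0)\le Nr^{s-k}E(z_0,r)+Nr^{-\kappa_0}\cE .
$$
\end{lemma}

\begin{proof}
(i) We have $Q\subset Q_{2r}(z_0)$ and $J(Q)\subset J(Q_{2r}(z_0))$. By Lemma \ref{model} and \eqref{move}, both $W^{z_0}$ and $W^{z_1}$ have residual at most $NLr^s$ on $Q$ with respect to $\fa_{z_1}$. By \eqref{toflat},
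$$
\Res_Q(X;\bar\fa)\le NLr^s+N\varepsilon r^{-m}\|X\|_Q .
$$
Also $|(D^\beta X)^h|\le NEr^{m+s-|\beta|}$ in $Q$. Apply \eqref{f3} and absorb the term containing $\varepsilon$. Both assertions follow.

(ii) Let $Q=Q_r(z_0)$. Use \eqref{toflat} with $W=W^{z_0}$ and $\tilde W=0$, whose residual is at most $N\cF$. Then \eqref{f3} gives
$$
r^{-m}\|W^{z_0}\|_Q\le Nr^s\big(L(z_0)+E(z_0,r)\big)+Nr^{-d-3m}\cE .
$$
Since $W^{z_0}_{j_0}=T^{m+s}_{z_0}u$, we have $L(z_0)\le\cF+Nr^{-m-k}\|W^{z_0}\|_Q$ by \eqref{markov}. For small $r$ the term $Nr^{s-k}L(z_0)$ is absorbed.
\end{proof}

The next proposition is the main step.

\begin{prop}\label{key}
For every $\theta\in(0,1)$ there are $\varepsilon>0$ and $R\ge2$, independent of $M$, such that under $(\mathrm H_\varepsilon)$, whenever $Q_{Rr}(z_0)\subset Q_1$,
$$
E(z_0,r)\le\theta\sup_{Q_\rho(z)\subset Q_{Rr}(z_0)}E(z,\rho)+R\sup_{Q_{Rr}(z_0)}L .
$$
\end{prop}

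\begin{proof}
Suppose that the assertion fails with $\varepsilon=1/l$ and $R=l$ for every large integer $l$. All objects, including $M$, $z_0$ and $r$, depend on $l$, which we usually suppress. Normalize $E(z_0,r)=1$. The first supremum is then at most $1/\theta$, and the second is at most $1/l$.

Write $W=W^{z_0}$ and $\fa_{z_0}=(\eta,\hat A,\hat f)$. We rescale by the map $(t,x)\mapsto z_0+(r^{2m}t,rx)$. Let $v_\beta$ be the rescaling of $r^{|\beta|-m-s}(D^\beta u-(D^\beta W)^h)$. Then
\begin{equation}\label{growth}
\sum_{|\beta|\le m}\|v_\beta\|_{L_\infty(Q_1)}=1,\qquad |v_\beta|\le\theta^{-1}\rho^{m+s-|\beta|}\ \text{ in }Q_\rho,\quad 0<\rho\le l .
\end{equation}
Put $\Psi_\alpha=\sum_{|\beta|=m}(\bar A^{\alpha\beta})^hv_\beta$, with $(\bar A^{\alpha\beta})^h$ rescaled. Thus $\Psi_\alpha=0$ for $|\alpha|<m$. Below, $\rho$ is fixed, $l\to\infty$, and $C$ may depend on $\rho$ and $\theta$.

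\textbf{Step 1.} We claim that, in distributions on $\{t<0\}$,
\begin{equation}\label{limeq}
D^\beta v_0-v_\beta\to0,\qquad (-1)^m\partial_tv_0+\sum_{|\alpha|=m}D^\alpha\Psi_\alpha\to0 .
\end{equation}
Work on $Q=Q_{\rho r}(z_0)$. Call a sequence of distributions on $Q$ \emph{negligible of order $a$} if, after rescaling and division by $r^a$, it tends to zero in distributions. Applying $\partial^\gamma$ lowers the order by $\wt\gamma$. By \eqref{weak} and \eqref{taylor}, if $\|F\|_Q\le Cr^a$, then $F^h-F^\eta$ is negligible of order $a+s$.

We have $W=T+I^mg$, where $T$ has no jumps and $\|D^\beta I^mg\|_Q\le Cr^{m-|\beta|}$. So $(D^\beta W)^h-(D^\beta W)^\eta$ is negligible of order $m+s-|\beta|$. The jump $\Delta_jW$ is divisible by $(x_d-\eta_j)^m$. Hence $D^\beta W^\eta=(D^\beta W)^\eta$ for $|\beta|\le m$, and $\partial_tW^\eta=(\partial_tW)^\eta$. The first assertion in \eqref{limeq} follows.

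By Lemma \ref{model}, $R_2W$ is the sum of an element of $\mathbb T$ and a term of norm at most $Cr^s/l$. So the left side of \eqref{R2} is negligible of order $s-m$. Since $\|\hat\Phi_\alpha(W)\|_Q\le C$, we may replace $\eta$ by $h$ and find that
$$
(-1)^m\partial_tW^h+\sum_\alpha D^\alpha\hat\Phi_\alpha(W)^h
$$
is negligible of order $s-m$. By \eqref{taylor}, \eqref{growth} and $(\mathrm H_\varepsilon)$, the rescaling of $\Phi_\alpha-\hat\Phi_\alpha(W)^h$ equals $r^s\Psi_\alpha+o(r^{s_\alpha})$ uniformly. Subtracting from the equation for $u$ proves the second assertion.

\textbf{Step 2.} Let $V=((v_\beta)_{|\beta|\le m,\,\beta\ne\ba},\Psi_\ba)$. We claim that for $z,w\in Q_\rho$ off the interfaces with $|z-w|<\rho$,
\begin{equation}\label{equi}
|V(z)-V(w)|\le C\big(|z-w|^s+|z-w|+1/l\big).
\end{equation}
Assume that $z$ is the later point, and let $z_1$ be its image under the rescaling map. In the definition of $V$, split $u-W=(u-W^{z_1})+(W^{z_1}-W)$. The first part contributes at most $C|z-w|^s$, because $E(z_1,2r|z-w|)\le1/\theta$. For the second part use Lemma \ref{two}(i) with radius $\rho r$, and then \eqref{f2}. Its contribution is at most $C(|z-w|+1/l)$.

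By \eqref{growth}, \eqref{equi} and the Arzel\`a--Ascoli argument, a subsequence of $V=V_l$ converges in $L_\infty(Q_\rho)$, for every $\rho$, to a continuous function $V_\infty$.

\textbf{Step 3.} For $\xi=(\xi_\beta)_{|\beta|=m}$, define $\mathsf G_j\xi$ by
$$
(\mathsf G_j\xi)_\beta=\xi_\beta\quad(\beta\ne\ba),\qquad (\bar A_j\mathsf G_j\xi)_\ba=\xi_\ba,
$$
and put $\mathsf H_j=\bar A_j\mathsf G_j$. These matrices are bounded in $V_p$. The tensors $(v_\beta)_{|\beta|=m}$ and $(\Psi_\alpha)_{|\alpha|=m}$ are obtained by applying the rescaled $\mathsf G^h$ and $\mathsf H^h$ to the components of order $m$ of $V$. Along a further subsequence, the rescaled $\mathsf G^h$ and $\mathsf H^h$ converge weakly-$*$ to limits $\mathsf G_\infty$ and $\mathsf H_\infty$. By \eqref{weak}, $\mathsf G^c$ and $\mathsf H^c$ have the same limits, which therefore depend only on $x_d$.

In the inequality
$$
\Re(\mathsf H_j\xi,\mathsf G_j\xi)=\Re\Big(\sum_{\alpha\ne\ba}\big((\mathsf H_j\xi)_\alpha,\xi_\alpha\big)+\big(\xi_\ba,(\mathsf G_j\xi)_\ba\big)\Big)\ge|\xi|^2/N,
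$$
the middle expression is real linear in $(\mathsf G_j,\mathsf H_j)$. So the identity and the inequality both pass to the limit. Consequently $\mathsf G_\infty$ is invertible, and $\mathsf H_\infty\mathsf G_\infty^{-1}$ is a bounded elliptic tensor depending only on $x_d$.

By \eqref{limeq} and the uniform convergence of $V_l$, the limit $v$ of $v_0$ solves \eqref{lam} with this tensor. By \eqref{growth} and Lemma \ref{liou}, $v=0$. Hence $V_\infty=0$. Since $|v_\ba|\le N|V_l|$, all the $v_\beta$ tend to zero in $L_\infty(Q_1)$. This contradicts \eqref{growth}.
\end{proof}

\begin{proof}[Proof of \eqref{goal}]
Let $\ell(z)=\sup\{\rho:Q_\rho(z)\subset Q_1\}$, $a=(m+s)/(s-k)$ and $\kappa=a\kappa_0$. The quantities
$$
\mathfrak L=\sup_{z\in Q_1}\ell(z)^\kappa L(z),\qquad \mathfrak E=\sup_{z\in Q_1}\ \sup_{r\le\ell(z)/2}\ell(z)^{\kappa+m+s}E(z,r)
$$
are finite by Lemma \ref{finite}. Choose $\theta=\frac12(\frac34)^{\kappa+m+s}$, and fix $\varepsilon$ and $R$ by Proposition \ref{key}.

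If $r\le\ell(z_0)/(4R)$, then $\ell\ge\frac34\ell(z_0)$ in $Q_{Rr}(z_0)$, and we apply that proposition. For larger $r\le\ell(z_0)/2$, we use the trivial bound $E(z_0,r)\le Nr^{-m-s}\sup_{Q_r(z_0)}L$. Together these give $\mathfrak E\le\frac12\mathfrak E+N\mathfrak L$. Lemma \ref{two}(ii) with $r=\tau\ell(z_0)^a$ gives
$$
\mathfrak L\le N\tau^{s-k}\mathfrak E+N\tau^{-\kappa_0}\cE .
$$
Taking $\tau$ small, we conclude that $\mathfrak L+\mathfrak E\le N\cE$.

In particular, the derivatives of weight less than $m+s$ are bounded by $N\cE$ in $Q_{1/4}$. Let $z_0,z_1\in\Omega_j\cap Q_{1/4}$, with $z_0$ the later point and $r=2|z_0-z_1|\le1/8$. The $j$-th term of $W^{z_1}-W^{z_0}$ is $T^{m+s}_{z_1}u-T^{m+s}_{z_0}u$. By Lemma \ref{two}(i), it is bounded by $N\cE r^{m+s}$ in $Q_r(z_1)$. So its derivative $\partial^\gamma$ is at most $N\cE r^{m+s-\wt\gamma}$ at $z_0$ and at $z_1$. For more distant points this follows from the bound on the derivatives. This proves \eqref{goal}, and with it Theorem \ref{thm1}.
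\end{proof}

\section{Proof of Theorem \ref{thm2}}

When the number of layers is unbounded, flattening the interfaces need not change the coefficients by a small amount in $L_1$. The change is small only in a weak sense, and the next lemma allows us to use this.

\begin{lemma}\label{comp}
Let $u,D^mu,\Phi_\alpha\in L_2(\R^{d+1})$ satisfy $(-1)^mu_t+\sum_{|\alpha|\le m}D^\alpha\Phi_\alpha=0$, and put $V=((D^\beta u)_{|\beta|=m,\,\beta\ne\ba},\Phi_\ba)$. If $Y,D_dY\in L_2$, then
$$
\Big|\int V\cdot D_dY\Big|\le N\big(\|D^mu\|_{L_2}+\|\Phi\|_{L_2}\big)\|\lambda\widehat Y\|_{L_2},
$$
where $\widehat Y(\tau,\xi)$ is the Fourier transform and $\lambda=1+|\xi'|+|\tau|^{1/(2m)}$.
\end{lemma}

\begin{proof}
It suffices to show that $|\xi_d||\widehat V|\le N\lambda(|\xi|^m|\widehat u|+|\widehat\Phi|)$. This is clear for the components $D^\beta u$, and also where $|\xi_d|\le\lambda$. Where $|\xi_d|>\lambda$, the equation gives
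$$
|\xi_d|^m|\widehat\Phi_\ba|\le|\tau||\widehat u|+\sum_{\alpha\ne\ba}|\xi^\alpha||\widehat\Phi_\alpha|\le N\lambda|\xi_d|^{m-1}\big(|\xi|^m|\widehat u|+|\widehat\Phi|\big).\qedhere
$$
\end{proof}

Let $\|w\|_*$ be the supremum of $|\int w\cdot\varphi|$ over all $\varphi\in C_0^\infty(Q_{1/2})$ with $|\varphi|+|\varphi_t|+|D\varphi|\le1$. From now on, $\kappa$ denotes various exponents depending only on $d$ and $m$.

\begin{lemma}\label{weakint}
Let $\bar A(x_d)$ and $\bar g(x_d)$ be step functions, with $\bar A$ elliptic and bounded by $N$. If
\begin{equation}\label{flateq}
(-1)^mw_t+\sum_{|\alpha|=m}D^\alpha(\bar AD^mw+\bar g)_\alpha=0
\end{equation}
in $Q_{1/2}$, then $\|D^mw\|_{L_\infty(Q_{1/4})}\le N(\|w\|_*+\sup|\bar g|)$.
\end{lemma}

\begin{proof}
Adding an $m$-fold primitive of $(\bar A^{\ba\ba})^{-1}\bar g_\ba$ to $w$, we may assume $\bar g=0$. Let $1/4<\rho<\rho'<1/2$. Compare $w$ with its mollification, backward in time, at a scale which is a small multiple of $(\rho'-\rho)^{2m}$. By \eqref{cacc} and covering,
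$$
\|w\|_{L_2(Q_\rho)}\le\tfrac12\|w\|_{L_2(Q_{\rho'})}+N(\rho'-\rho)^{-\kappa}\|w\|_* .
$$
The iteration lemma \cite[Chapter V, Lemma 3.1]{G} gives $\|w\|_{L_2(Q_{1/3})}\le N\|w\|_*$. Now apply Theorem \ref{thm1} with $(p,q)=(\infty,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \cite[Theorem 1.1]{DLX}, recalled in the introduction, the derivatives $D^\beta u$, $|\beta|\le m$, are locally bounded. So only the constant is at issue.

\textbf{Step 1.} Fix a Lebesgue point of these derivatives in $Q_{3/4}$, and move it to the origin. After a shear $x_d\mapsto x_d-b\cdot x'$, the interface nearest to the origin along the $x_d$-axis has zero slope at $z'=0$. The shear changes the cylinders and the constants by bounded factors. For small $r_0$ put
$$
\cM=\cF+\sum_{|\beta|\le m}\|D^\beta u\|_{L_\infty(Q_{r_0})},\qquad \cM'=\cF+\sum_{|\beta|<m}\|D^\beta u\|_{L_\infty(Q_{r_0})},
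$$
and normalize $\cM=1$. The function $\delta(r)=\omega(N\sqrt r)+\sqrt r+r^{2m\gamma_0-1}$ satisfies the Dini condition. Let $r_i=4^{-i}r_0$ and $\delta_i=\delta(r_i)$.

For $r\le r_0$, the parabolic Poincar\'e inequality (see the proof of \cite[Lemma 3.3]{DK}) provides a polynomial $P(x)$ of degree less than $m$ with
\begin{equation}\label{poin}
|D^\beta(u-P)|\le Nr^{m-|\beta|}\quad\text{in }Q_r,\qquad |\beta|\le m .
\end{equation}
Thus the derivatives of order less than $m$ oscillate by at most $Nr$ in $Q_r$, and
\begin{equation}\label{Mprime}
\cM'\le\cF+Nr_0+Nr_0^{-\kappa}\|u\|_{L_2}.
\end{equation}

From now on $A$ denotes the leading coefficients. For $|\alpha|=m$ write $\Phi_\alpha=(AD^mu+g)_\alpha$, and put $\Gamma=(A,g)$. By the hypothesis and \eqref{poin}, for each $i$ there is a sequence of constants $\hat\Gamma_i=(\hat A_i,\hat g_i)$ with elliptic $\hat A_i$ such that
$$
\|\hat\Gamma_i\|_{V_p}\le N,\qquad |\hat g_i|\le N\cM',\qquad \int_{Q_{r_i}}|\Gamma-\hat\Gamma_i^h|\le N\delta_i|Q_{r_i}| .
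$$

At scale $r$ we keep only the interfaces with $|h_j(0)|\le Nr$, since the others miss $Q_r$. Since $h_j-h_{j'}\ge0$ for $j>j'$, evaluation at the points $(0,\pm\rho e_l)$ gives
$$
|D(h_j-h_{j'})(0)|\le N\rho^{-1}(h_j-h_{j'})(0)+N\omega(\rho)\|h_j-h_{j'}\|_{C^{1,\omega}} .
$$
Take $\rho=\sqrt r$ and sum in $\ell_q$ over a partition. One of the slopes is zero, so $\|Dh(0)\|_{V_q}\le N\delta(r)$. Comparing $Dh$ with difference quotients of step $r$ extends this bound to all of $Q'_r$. Therefore, after $Q_r$ is rescaled to $Q_1$,
\begin{equation}\label{hmod}
\|h(t,x')-h(\tau,y')\|_{V_q}\le N\delta(r)\big(|x'-y'|+|t-\tau|^{\gamma_0}\big).
\end{equation}

\textbf{Step 2.} For $G=(G_\beta)_{|\beta|=m}$ and $\Phi=AG+g$, put
$$
V=((G_\beta)_{\beta\ne\ba},\Phi_\ba),\qquad V^\circ=((\Phi_\beta)_{\beta\ne\ba},-G_\ba).
$$
Then $V^\circ=B(\Gamma)(V,1)$, where the matrix $B(\Gamma)$ is a Lipschitz function of $\Gamma$.

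Fix a large integer $i_0$ and put $c=h(0)$. Define a step function $\bar\Gamma(x_d)=(\bar A,\bar g)$ by
$$
\bar\Gamma=\hat\Gamma_i^c\ \text{ for }r_{i+1}<|x_d|\le r_i,\ i<i_0,\qquad \bar\Gamma=\hat\Gamma_{i_0}^c\ \text{ for }|x_d|\le r_{i_0}.
$$
We claim that for $i\le i_0$, after $Q_{r_i}$ is rescaled to $Q_1$,
\begin{equation}\label{split}
B(\Gamma)-B(\bar\Gamma)=\Xi+D_dZ,\qquad \|\Xi\|_{L_1(Q_1)}\le N\delta_i,
\end{equation}
where $Z$ is Lipschitz in $x_d$, and $|Z|$, $|D_{x'}Z|$ and the $C^{\gamma_0}$ seminorm of $Z$ in $t$ are at most $N\delta_i$.

Take $\Xi=B(\Gamma)-B(\hat\Gamma_i^h)$ and $Z=Z_1+Z_2$, where
$$
Z_1=\sum_j\Delta_jB(\hat\Gamma_i)\big[(x_d-h_j)_+-(x_d-c_j)_+\big],\qquad Z_2=\int_0^{x_d}\big(B(\hat\Gamma_i^c)-B(\bar\Gamma)\big)\,dy .
$$
For two nondecreasing sequences of numbers $\eta$ and $\tilde\eta$,
$$
\Big|\sum_j\Delta_jX\big[(x_d-\eta_j)_+-(x_d-\tilde\eta_j)_+\big]\Big|\le N[X]_p\|\eta-\tilde\eta\|_{V_q}.
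$$
Indeed, differentiate along the segment joining $\eta$ to $\tilde\eta$. Its points are nondecreasing sequences, so the derivative is a sum over an interval of indices, to which Lemma \ref{young} applies. Together with \eqref{hmod}, this gives the bounds for $Z_1$.

Before rescaling, the integrand of $Z_2$ equals
$$
\sum_{l=i}^{i_0-1}\one_{\{|x_d|\le r_{l+1}\}}\big(B(\hat\Gamma_l^c)-B(\hat\Gamma_{l+1}^c)\big).
$$
The integral of the $l$-th term over any interval is at most $Nr_l\delta_l$. To see this, average over $z'\in Q'_{r_{l+1}}$, replace $c$ by $h$ using the bound for $Z_1$ at the scales $r_l$ and $r_{l+1}$, and compare both matrices with $B(\Gamma)$ in $L_1$. Since $\sum_{l\ge i}r_l\delta_l\le Nr_i\delta_i$, the claim follows.

\textbf{Step 3.} We show that for $i\le i_0$ one can write $u=v_i+w_i$, where $w_i$ solves \eqref{flateq} in $Q_{r_i/2}$ and
\begin{equation}\label{vsmall}
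\big\|r_i^{-m}v_i(r_i^{2m}t,r_ix)\big\|_*\le N\delta_i .
\end{equation}
Subtract the polynomial in \eqref{poin} and rescale $Q_{r_i}$ to $Q_1$. Then $|D^\beta u|\le N$ for $|\beta|\le m$, and $|\Phi_\alpha|\le Nr_i\le N\delta_i$ for $|\alpha|<m$. Redefine $\bar A$ to be the identity for $|x_d|>1$. Put
$$
H_\alpha=\Phi_\alpha-(\bar AD^mu+\bar g)_\alpha\quad(|\alpha|=m),\qquad H_\alpha=\Phi_\alpha\quad(|\alpha|<m).
$$
Let $\zeta$ be a smooth cutoff, equal to $1$ in $Q_{1/2}$ and supported in $\{|z|<3/4\}$. Let $v$ be the solution in $(-1,0)\times\R^d$ of
$$
(-1)^mv_t+\sum_{|\alpha|=m}D^\alpha(\bar AD^mv)_\alpha=-\sum_{|\alpha|\le m}D^\alpha(\zeta H_\alpha),\qquad v(-1,\cdot)=0 .
$$
Then $u-v$ solves \eqref{flateq} in $Q_{1/2}$.

Given $\varphi$ as in the definition of $\|\cdot\|_*$, let $\psi$ solve
$$
-\psi_t+(-1)^m\sum_{|\alpha|=m}D^\alpha(\bar A^\top D^m\psi)_\alpha=\varphi,\qquad \psi=0\ \text{ for }t\ge0 .
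$$
Put $G^*=D^m\psi$, $\Phi^*=\bar A^\top G^*$ and $V^*=((G^*_\beta)_{\beta\ne\ba},\Phi^*_\ba)$. The function $\psi$ is smooth up to the flat interfaces, and the transmission conditions show that $V^*$ is continuous across them. Reverse time, and apply the energy estimate and Theorem \ref{thm1} with $s=3/2$ and $(p,q)=(\infty,1)$. We find that, for $|z|\le1$, the derivatives $D^\beta\psi$, $|\beta|\le m$, are bounded, and $V^*$ is Lipschitz in $x$ and $C^{3/(4m)}$ in $t$, all with constant $N$.

By duality, $\int v\cdot\varphi=-\sum_\alpha(-1)^{m+|\alpha|}\int\zeta H_\alpha\cdot D^\alpha\psi$. The terms with $|\alpha|<m$ are at most $N\delta_i$. With $G=D^mu$, the others involve
$$
\sum_{|\alpha|=m}H_\alpha\cdot G_\alpha^*=\Phi\cdot G^*-G\cdot\Phi^*-\bar g\cdot G^*=\big[(B(\Gamma)-B(\bar\Gamma))(V,1)\big]\cdot V^* .
$$
For the last equality, fix $V$. The middle expression is then an affine function of $V^\circ$ with linear part $V^\circ\cdot V^*$, and it vanishes when $V^\circ=B(\bar\Gamma)(V,1)$.

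Insert \eqref{split}, and put $Y=\zeta Z^\top V^*$. Up to errors of size $N\delta_i$, we are left with $\int(V,1)\cdot D_dY$, and the constant component contributes nothing. Extend $Y$ by zero for $t>0$, where $V^*=0$. Then $Y$ has compact support, it is Lipschitz in $x'$, and it is H\"older in $t$ with exponent $\min\{\gamma_0,\frac3{4m}\}>\frac1{2m}$. These norms are at most $N\delta_i$. Hence $\|\lambda\widehat Y\|_{L_2}\le N\delta_i$.

Extend $u$ evenly and $\Phi$ oddly across $t=0$, which preserves the equation. Multiply by a cutoff equal to $1$ near the support of $Y$, and put the commutator terms into the fluxes with $|\alpha|<m$. Lemma \ref{comp} now bounds the remaining integral by $N\delta_i$. This proves \eqref{vsmall}.

\textbf{Step 4.} The difference $w_{i+1}-w_i=v_i-v_{i+1}$ solves \eqref{flateq} with $\bar g=0$ in $Q_{r_{i+1}/2}$. By Lemma \ref{weakint} and \eqref{vsmall},
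$$
|D^m(w_{i+1}-w_i)|\le N\delta_i\ \text{ in }Q_{r_{i+2}},\qquad |D^mw_0|\le N\big(r_0^{-\kappa}\|u\|_{L_2}+\cM'+\delta_0\big)\ \text{ in }Q_{r_1}.
$$
Test $D^mu=D^mw_{i_0}+D^mv_{i_0}$ against a smooth bump of unit mass in $Q_{r_{i_0+1}}$, and let $i_0\to\infty$. Using \eqref{Mprime} and undoing the normalization, we obtain
$$
\sum_{|\beta|\le m}|D^\beta u(0)|\le N\cM\sum_{i\ge0}\delta_i+Nr_0^{-\kappa}\|u\|_{L_2}+N\cF .
$$
The sum of the $\delta_i$ tends to zero with $r_0$. Return to the original coordinates, and let $m(\rho)=\sum_{|\beta|\le m}\|D^\beta u\|_{L_\infty(Q_\rho)}$. Taking $r_0$ to be a small multiple of $\rho'-\rho$ gives
$$
m(\rho)\le\tfrac12m(\rho')+N(\rho'-\rho)^{-\kappa}\|u\|_{L_2(Q_1)}+N\cF,\qquad \tfrac12\le\rho<\rho'\le\tfrac34 .
$$
The iteration lemma completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

\begin{proof}[Proof of \textup{(i)}]
Let $a_0,\dots,a_M$ and $y_1,\dots,y_M$ be real numbers with $a_0=a_M=0$, $\|a\|_{V_p}\le1$ and $\|y\|_{V_q}\le1$. We first show that \eqref{main} forces a bound on
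$$
Y=\sum_{j=1}^{M-1}a_j(y_{j+1}-y_j).
$$
For large $\lambda$, put $h_j=\lambda^{-1-s}(3j+y_j\cos\lambda x_1)$, and let $f=a_j$ in $\Omega_j$. The interfaces are disjoint, and $\|h\|_{V_q(C^{1+s})}\le N(1+M\lambda^{-1-s})$. Consider the equation
\begin{equation}\label{ex}
(-1)^m\sum_{|\alpha|=m}D^{2\alpha}u=D_d^mf .
\end{equation}
Expand $f=\sum_lf_l(x_d)e^{il\lambda x_1}$, and define $u=\sum_lu_l(x_d)e^{il\lambda x_1}$ as follows. The function $(-1)^mu_0$ is the $m$-fold primitive of $f_0$ from $x_d=0$. For $l\ne0$,
$$
\widehat u_l(\xi)=\frac{(i\xi)^m\widehat f_l(\xi)}{\sum_{j=0}^m(l\lambda)^{2j}\xi^{2m-2j}} .
$$
Then $u\in\cH^m_2(Q_1)$ solves \eqref{ex}, and $\|u\|_{L_2(Q_1)}\le N$.

Let $G$ be the inverse Fourier transform of $(i\xi)^m/\sum_{j=0}^m\xi^{2j}$. It is a nonzero function, even or odd, and continuous away from $0$. So $G(x_*)\ne0$ for some $x_*>0$. We have
$$
u_1(x_d)=\lambda^{1-m}\int G(\lambda(x_d-y))f_1(y)\,dy,\qquad \int f_1=\tfrac12\lambda^{-1-s}Y .
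$$
The function $f_1$ is bounded and supported in $|y|\le NM\lambda^{-1-s}$. Therefore
$$
\lambda^{m+s}u_1(x_*/\lambda)\to\tfrac12G(x_*)Y\quad\text{as }\lambda\to\infty .
$$
For large $\lambda$, the plane $x_d=x_*/\lambda$ lies in $\Omega_M$. Taking a difference of order $m+k+1$ and step $\pi/\lambda$ in $x_1$, we see that
$$
|u_1(x_*/\lambda)|\le N\lambda^{-m-s}\|u\|_{C^{m+s}(\Omega_M\cap Q_{1/2})}.
$$
So \eqref{main} implies $|Y|\le N$, with $N$ independent of $M$.

It remains to make $Y$ large, for which we use lacunary sums as in \cite{Y}. If $(p,q)$ is not a Young pair, there are conjugate exponents $p_1\le p$ and $q_1\le q$ in $(1,\infty)$. The functions
$$
a(\tau)=\sum_{l=1}^L2^{-l/p_1}\sin(2^{l+1}\pi\tau),\qquad y(\tau)=-\sum_{l=1}^L2^{-l/q_1}\cos(2^{l+1}\pi\tau)
$$
are H\"older continuous with exponents $1/p_1$ and $1/q_1$, uniformly in $L$. Hence $a_j=a(j/M)$ and $y_j=y(j/M)$ are bounded in $V_p$ and $V_q$, uniformly in $L$ and $M$. But $Y\to\int_0^1a\,dy=\pi L$ as $M\to\infty$. After division by a fixed constant, these sequences contradict the bound on $Y$.

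For an example with zero data, take the pair $(\epsilon u,x_1^m/m!)$ with small fixed $\epsilon$. Add to the identity tensor the entry $-(-1)^m\epsilon f$, coupling $D_1^mu^2$ to the flux $\Phi_\ba$ of the first equation. The resulting system is elliptic and homogeneous.
\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
We may assume that $u$ is real. Its one-sided Taylor polynomials $T_w^\pm$ of degree $m+k$ extend continuously to points $w$ of the interface. Since $u\in\cH^m_2$, the derivatives of order less than $m$ do not jump.

Suppose that $D_d^mu$ does not jump at $z_0$. Differentiating along the interface shows that no derivative of order $m$ jumps there. Subtract a polynomial of degree less than $m$, rescale $Q_r(z_0)$ to $Q_1$, and divide by $r^m$. As $r\to0$, the solution converges to a polynomial in $x$ of degree at most $m$, which the operator annihilates. The right side converges to $D_d^m\one_{\{x_d>Dh_1(z_0')\cdot x'\}}\ne0$. This is a contradiction.

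Thus, for $w$ on the interface near $z_0$, the polynomial $P_w=D_d^{m-1}(T_w^+-T_w^-)$ vanishes at $w$, and $|D_dP_w(w)|$ is bounded below. Moreover, $|P_w(z)|\le C|z'-w'|^{1+s}$ for $z$ on the interface. By the implicit function theorem, the zero set of $P_w$ near $w$ is a smooth graph $x_d=\eta_w(z')$, with bounds uniform in $w$, and $|h_1-\eta_w|\le C|z'-w'|^{1+s}$. So $h_1$ is uniformly approximated by polynomials to order $1+s$ at every point near $z_0'$. By Campanato's characterization, it is of class $C^{1+s}$ there.
\end{proof}

\appendix
\section{}

We justify the reduction to $(\mathrm H_\varepsilon)$ and the finiteness of $E$ used in Section 3.

\textbf{Smoothing.} Mollify $h_j$, $A_j$ and $f_{\alpha,j}$ with a nonnegative kernel at a scale $\tau$, and add $\tau j/M$ to $h_j$. Ellipticity is preserved, the interfaces become strictly ordered, and the norms increase by at most $N\tau$. Let $u^\tau$ solve the new system in $Q_1$ with the same initial and lateral Dirichlet data as $u$. The coefficients and data converge boundedly almost everywhere, so the energy estimate gives $u^\tau\to u$ in $\cH^m_2(Q_1)$.

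By the classical theory, $u^\tau$ is smooth up to each interface from both sides. Indeed, after an interface is flattened, the energy estimates control all derivatives in $z'$, as in \eqref{cacc}. The equation then gives the normal derivatives, because the interface is noncharacteristic; see \cite[Theorem B.2.9]{H}.

Every compact subset of $\Omega_j$ lies in the corresponding new layer for small $\tau$. By the Arzel\`a--Ascoli theorem, \eqref{main} for $u^\tau$ implies \eqref{main} for $u$.

\textbf{Scaling.} Fix $z_*\in Q_{1/2}$ and a small $r_0$. Keep only the interfaces with $|h_j(z_*')-x_{*,d}|\le\Lambda r_0$. Here $\Lambda=\Lambda(d,m,s,K)$ is so large that the others miss the region used below. Let $b$ be the slope $Dh_j(z_*')$ of one retained interface, or $b=0$ if there is none.

Put $\sigma=\min\{s,1\}$. Since $h_j-h_i\ge0$ for $i<j$, Taylor's formula at the points $(t_*,x_*'\pm\rho e_l)$ gives
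$$
|D(h_j-h_i)(z_*')|\le N\rho^{-1}(h_j-h_i)(z_*')+N\rho^\sigma\|h_j-h_i\|_{C^{1+s}} .
$$
Take $\rho=\sqrt{r_0}$ and sum in $\ell_q$ over a partition. The heights telescope, and we get $\|Dh(z_*')-b\|_{V_q}\le Nr_0^{\sigma/2}$.

Now substitute
$$
z=z_*+\big(r_0^{2m}\tilde t,\ r_0\tilde x',\ r_0(\tilde x_d+b\cdot\tilde x')\big),\qquad \tilde z\in Q_2 .
$$
The system keeps its form, and $\nu$ and $K$ change by factors independent of $r_0$. Each lower order coefficient gains a positive power of $r_0$. Let $\bar A_j$ be the value at the origin of the new leading coefficients. Then $(\mathrm H_\varepsilon)$ holds with $\varepsilon=Nr_0^{\sigma/2}$.

Fix $r_0$ so that \eqref{goal} applies. Caccioppoli's inequality bounds $\cE$ by $N(\|u\|_{L_2(Q_1)}+\cF)$. We obtain the bound on the derivatives in \eqref{main}, and the bound on the Taylor remainders for nearby points. For distant points the latter follows from the former.

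\begin{lemma}\label{finite}
Under $(\mathrm H_\varepsilon)$ with $\varepsilon$ small, $\sup\{E(z_0,r):Q_r(z_0)\subset Q_1\}<\infty$.
\end{lemma}

\begin{proof}
Here $C$ may depend on $u$ and on the configuration, but not on $z_0$ or $r$. We need only consider $r$ so small that, for $Q=Q_r(z_0)$, the set $J(Q)$ involves at most one interface. If there is none, Taylor's formula suffices.

Otherwise, let the interface be $x_d=h_j$, and put $w=(z_0',h_j(z_0'))$, so that $|w-z_0|\le2r$. Let $u_{j-1}$ and $u_j$ be smooth extensions of $u$ from the two sides. Put $X=(T_w^{m+s}u_{j-1},T_w^{m+s}u_j)$.

The operators $I$, $R_1$, $R_2$ and the identities \eqref{comm}, \eqref{R2} make sense for smooth functions. Form $R_1u$ and $R_2u$ with the true data, using $h_j(z_0')$ as the lower limit. Since $u\in\cH^m_2$ solves \eqref{sys}, we have $D_d^m(R_iu)^h=0$ near $w$. So $(R_iu)^h$ is a polynomial in $x_d$ of degree less than $m$, with coefficients smooth in $z'$. Both terms of the sequence $R_iu$ therefore have the same Taylor series at $w$, and its truncations lie in $\mathbb T$.

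Now $I$ raises the order of vanishing at $w$ by one, and $S_i$ preserves it. Replacing $h_j$ by its Taylor polynomial changes $IF$ by terms of order $k+2$. Hence replacing $u$ by $X$ and the data by $\fa_w$ changes $R_1u$ only at order $m+k+1$, and $R_2u$ only at order $k+1$. It follows that $\Res_Q(X;\fa_w)\le Cr^s$.

By \eqref{move}, \eqref{toflat} and Lemma \ref{model},
$$
\Res_Q(X-W^{z_0};\bar\fa)\le Cr^s+N\varepsilon r^{-m}\|X-W^{z_0}\|_Q .
$$
In the layer containing $z_0$, the term of $X-W^{z_0}$ is the difference of two Taylor polynomials of one smooth function. It is thus bounded by $Cr^{m+s}$ in $Q$. By \eqref{f1}, $\|X-W^{z_0}\|_Q\le Cr^{m+s}$. Taylor's formula at $w$ and \eqref{markov} now give $E(z_0,r)\le C$.
\end{proof}

\end{document}
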